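# A short proof of Dasbach's lower bound for primitive Vassiliev invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dasbach proved that the dimension of the space of primitive Vassiliev invariants of degree $n$ grows faster than $e^{c\sqrt n}$ for every $c<\pi\sqrt{2/3}$. We give a short proof. An elementary weight system sends ladder diagrams to symmetrized monomials, so its image contains every symmetric polynomial of even degree on the hyperplane $x_1+\dots+x_N=0$. Counting these polynomials gives the bound.

## 1. Introduction

Let $d_n$ be the dimension of the space of complex primitive Vassiliev knot invariants of degree at most $n$, modulo those of lower degree. Let $p(n)$ be the number of partitions of $n$.

**Theorem.** *For every $n\ge4$,*
$$d_n\ \ge\ \frac{p(n-3)}{2n}.$$
*Consequently $d_n/e^{c\sqrt n}\to\infty$ for every $c<\pi\sqrt{2/3}$.*

### Previous results

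Chmutov and Duzhin [CD] used the $\mathfrak{gl}_N$ weight system to prove a lower bound of the form $n^{c\log n}$. The second sentence of the theorem is the main theorem of Dasbach [D]. Kontsevich independently obtained a bound of the same shape with a smaller constant (unpublished; see [D]). Dasbach's argument is also the one sketched in the textbook [CDM]. I know of no better asymptotic lower bound and of no other proof of this one.

### What is new

The growth rate is Dasbach's; the proof is new. He selects a family of diagrams and proves that their values are linearly independent. We instead show that a weight system maps *onto* a space of known dimension. To make this visible, we keep only those terms of the $\mathfrak{gl}_N$ state sum in which all $N$ matrix indices occur. Each step then becomes more elementary.

| Step | In [D] | Here |
|---|---|---|
| Weight system | Casimir generators of the centre of $U(\mathfrak{gl}_N)$, a quoted state sum over surfaces, and two successive leading parts | One finite sum, checked directly |
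| Evaluation | Euler characteristics, 3-connectivity, and Whitney's theorem on planar embeddings | Each rung of a ladder brings at most one new index |
| Dimension | A special subfamily, binomial expansion, and lexicographic triangularity | Averaging over $S_N$ |
| Counting | Conjugate partitions, a parity injection, and the asymptotics of $p(n)-p(n-1)$ | One map with small fibres, and the growth of $\log p(n)$ |

The underlying state sum is the standard one [BN], and our ladders are essentially Dasbach's "Pont Neuf" diagrams without his restrictions on the numbers of legs. Reading legs as polynomial variables is also a known idea. See [MO], where symmetric polynomials appear in the three-loop case, and [Ku]. No result of these last two papers, or of [CD] or [D], is used in the proof.

### The two facts we quote

A *diagram* is a finite connected graph whose vertices have valence 1 or 3, with a cyclic order of the half-edges at each trivalent vertex. An edge ending at a univalent vertex is a *leg*. Let $\mathcal B_{n,u}$ be the complex vector space spanned by the diagrams with $2n$ vertices, $u$ of them univalent, modulo two relations.

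* **AS.** Reversing the cyclic order at one vertex changes the sign of a diagram.
* **IHX.** Let an edge $\varepsilon$ join two distinct vertices with cyclic orders $(\alpha,\beta,\varepsilon)$ and $(\varepsilon,\gamma,\delta)$. The three diagrams obtained by cyclically permuting the half-edges $\alpha,\beta,\gamma$ sum to zero.

We use the following classical results, which [D] also takes as given.

**(A)** (Kontsevich [Ko], Bar-Natan [BN].) For $n\ge2$ we have $d_n=\sum_{u\ge1}\dim\mathcal B_{n,u}$.

**(B)** (Hardy–Ramanujan [HR].) $\log p(n)\sim\pi\sqrt{2n/3}$ as $n\to\infty$.

## 2. The weight system

Fix $N$. Let $E_{ij}$ be the $N\times N$ matrix units, and put $X=\operatorname{diag}(x_1,\dots,x_N)$.

A *labelling* of a diagram puts a matrix unit on each half-edge, so that the two halves of any edge carry transposed matrices $E_{ij}$ and $E_{ji}$. We call $i$ and $j$, which may be equal, the *indices* of that edge. The *weight* of a labelling is the product of the following vertex factors:

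* $\operatorname{tr}([A,B]C)$ at a trivalent vertex with labels $A,B,C$ in cyclic order;
* $\operatorname{tr}(XA)$ at a univalent vertex with label $A$.

A labelling is *full* if each of $1,\dots,N$ occurs as an index. For a diagram $D$, define
$$\Phi(D)=\text{the sum of the weights of all full labellings of }D\ \in\ \mathbb C[x_1,\dots,x_N].$$

The factor $\operatorname{tr}([A,B]C)=\operatorname{tr}(ABC)-\operatorname{tr}(BAC)$ vanishes unless the three labels are, in some order, of the form
$$E_{ij},\quad E_{jk},\quad E_{ki}.\tag{1}$$
For such labels with $i,j,k$ distinct, it equals $\pm1$. In particular, a labelling of nonzero weight obeys this rule:

> $(*)$ Any two of the three labels at a trivalent vertex share an index, and each index of the third occurs on one of these two.

**Lemma 1.** *$\Phi$ respects AS and IHX, so it defines a linear map on each $\mathcal B_{n,u}$.*

*Proof.* AS holds because $\operatorname{tr}([A,B]C)$ is alternating.

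For IHX, fix all labels outside $\varepsilon$, and let $A,B,C,Z$ be those on $\alpha,\beta,\gamma,\delta$. If the fixed labels miss an index, then by $(*)$ they contribute nothing to any of the three diagrams. Otherwise every choice of label on $\varepsilon$ gives a full labelling, and the two ends of $\varepsilon$ contribute
$$\sum_{i,j}\operatorname{tr}([A,B]E_{ij})\,\operatorname{tr}([E_{ji},C]Z)=\operatorname{tr}([[A,B],C]Z).$$
The remaining factors are the same in the three diagrams. So the three contributions sum to zero by the Jacobi identity. ∎

## 3. Ladders

Let $N\ge3$. The *ladder* $L$ has two vertices $v,w$, joined by an edge $t_2$ and by two paths with edges $t_3,\dots,t_N$ and $b_3,\dots,b_N$. For $3\le s<N$, a rung $r_s$ joins the vertex between $t_s$ and $t_{s+1}$ to the vertex between $b_s$ and $b_{s+1}$. There are $2N-4$ vertices, and we fix their cyclic orders arbitrarily. For $N=5$ the ladder is as follows, with vertices `v`, `w` and `o`.

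```
+--------------- t2 ---------------+
|                                  |
v--- t3 ---o---- t4 ----o--- t5 ---w
|          |            |          |
|          r3           r4         |
|          |            |          |
+--- b3 ---o---- b4 ----o--- b5 ---+
```

Define a full labelling $\ell$ as follows. Put $E_{21}$ on the left half of $t_2$. For $s\ge3$, put $E_{1s}$ on the left half of $t_s$, $E_{s2}$ on the left half of $b_s$, and $E_{s+1,s}$ on the upper half of $r_s$. Every vertex then has the form (1) with distinct indices, so $\ell$ has weight $\pm1$.

**Lemma 2.** *Every full labelling of $L$ of nonzero weight becomes $\ell$ or its transpose after a unique permutation of the indices.*

*Proof.* Read the ladder from left to right. By (1), the edges $t_2,t_3,b_3$ at $v$ carry at most three indices. By $(*)$, the rung $r_s$ shares an index with $t_s$, so it brings at most one new index, and $t_{s+1},b_{s+1}$ bring no further ones.

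There are $N-3$ rungs and all $N$ indices occur. Hence there are exactly three indices at $v$, and every rung brings a new one. There is therefore a unique way to rename the indices so that $t_2,t_3,b_3$ have indices $\{1,2\},\{1,3\},\{2,3\}$, and the new index on $r_s$ is $s+1$.

Suppose that $t_s,b_s$ have indices $\{1,s\},\{2,s\}$, where $3\le s<N$. The rung $r_s$ shares an index with each of them, so its indices are $\{s,s+1\}$. By (1), the edges $t_{s+1},b_{s+1}$ then have indices $\{1,s+1\},\{2,s+1\}$. By induction, every edge has the same pair of indices as in $\ell$.

Given these pairs, one label at a vertex determines the other two, again by (1). Since $L$ is connected, the labelling is $\ell$ or its transpose. ∎

Now let $a=(a_2,\dots,a_N)$ be nonnegative integers with even sum $u\ge2$. Attach $a_s$ legs at distinct points of each edge $t_s$. This gives a diagram $L_a\in\mathcal B_{N+u-2,\,u}$. Put
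$$m_a=\prod_{s=2}^N(x_1-x_s)^{a_s},$$
and let $S_N$ act on polynomials by permuting the variables.

**Lemma 3.** $\displaystyle\ \Phi(L_a)=\pm\,2\sum_{\sigma\in S_N}\sigma m_a.$

*Proof.* By $(*)$, the labels on the legs do not affect fullness, so we may sum over them freely. By AS we may take the cyclic order at the foot of each leg to be (left, right, leg). If the left and right labels there are $E_{ij}$ and $B$, the two ends of the leg contribute
$$\sum_k x_k\operatorname{tr}([E_{ij},B]E_{kk})=\operatorname{tr}([X,E_{ij}]B)=(x_i-x_j)\operatorname{tr}(E_{ij}B).$$
This is $x_i-x_j$ if $B=E_{ji}$, and zero otherwise. So all segments of $t_s$ must be labelled alike. Thus $\Phi(L_a)$ is the sum over the full labellings of $L$, with an extra factor $x_i-x_j$ for each leg on an edge whose right half is labelled $E_{ij}$.

The labelling $\ell$ contributes $\pm m_a$. Transposing all labels negates the $2N-4$ vertex factors and the $u$ extra factors, so the transpose of $\ell$ contributes the same. Permuting the indices only permutes the variables. Lemma 2 now gives the formula. ∎

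## 4. Proof of the theorem

Let $q(u,N)$ be the number of partitions of $u$ with all parts in $\{2,\dots,N\}$.

**Proposition 4.** *If $N\ge3$ and $u\ge2$ is even, then $\dim\mathcal B_{N+u-2,\,u}\ge q(u,N)$.*

*Proof.* Restrict all polynomials to the $S_N$-invariant hyperplane
$$H=\{x\in\mathbb C^N: x_1+\dots+x_N=0\}.$$
The differences $x_1-x_2,\dots,x_1-x_N$ are linear coordinates on $H$. So every homogeneous polynomial $F$ of degree $u$ on $H$ can be written as $\sum_a c_am_a$. If $F$ is symmetric, averaging over $S_N$ and applying Lemma 3 gives
$$F=\frac1{N!}\sum_a c_a\sum_{\sigma\in S_N}\sigma m_a=\frac1{2\cdot N!}\sum_a\pm\,c_a\,\Phi(L_a)\qquad\text{on }H.$$
Hence the image of $\mathcal B_{N+u-2,\,u}$ under $D\mapsto\Phi(D)|_H$ contains every homogeneous symmetric polynomial of degree $u$.

The elementary symmetric polynomials $e_2,\dots,e_N$ take arbitrary prescribed values on $H$, because every monic complex polynomial splits into linear factors. So the monomials in $e_2,\dots,e_N$ are linearly independent on $H$. Exactly $q(u,N)$ of them have degree $u$. ∎

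Fix $n\ge4$. Call a partition *good* if its sum $u$ is even, $2\le u\le n-1$, and all its parts lie in $\{2,\dots,n+2-u\}$. By (A) and Proposition 4 with $N=n+2-u$,
$$d_n\ \ge\ \#\{\text{good partitions}\}.\tag{2}$$

Take any partition of $n-3$, and let $k$ be its largest part. Delete one copy of $k$ and all remaining 1's. Then add one part, either 2 or 3, so that the new sum $u$ is even. We have $2\le u\le n-k\le n-1$, and therefore
$$n+2-u\ \ge\ k+2\ \ge\ \max(k,3).$$
So the new partition is good.

The original partition is determined by the new one, the number $k$, and the added part: remove that part, restore $k$, and fill up with 1's. Each good partition therefore arises at most $2n$ times, and (2) gives
$$d_n\ge \frac{p(n-3)}{2n}.$$
By (B), $\log d_n\ge\bigl(\pi\sqrt{2/3}-o(1)\bigr)\sqrt n$. Hence $d_n/e^{c\sqrt n}\to\infty$ for every $c<\pi\sqrt{2/3}$. ∎

**Remark.** The argument also recovers Dasbach's finer count in each degree. Adjoining the part $n+2-u$ to a good partition gives a partition of $n+2$ with no 1's whose largest part is congruent to $n$ modulo 2. These are exactly the partitions counted in [D, Theorem 5.2], apart from two when $n$ is even. The partition $(n+2)$ corresponds to a diagram without legs, which does not contribute to $d_n$. The partition $(2,\dots,2)$ corresponds to the circle with $n$ legs, on which $\Phi$, with $N=2$, takes the nonzero value $\pm2(x_1-x_2)^n$.
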